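# Vortex solitons throughout the semi-infinite gap of a photonic crystal fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scalar Kerr model of a triangular photonic crystal fiber has a charge-one vortex soliton at every propagation constant above the linear cutoff of its symmetry sector. The soliton vanishes only on the axis, and no such solution exists below the cutoff. The result holds in the non-paraxial model, for any index contrast and any localized sixfold-symmetric defect. We also determine the range of powers carried by least-energy vortices, bound their group phase, and prove paraxial stability under diagonal perturbations.

---

Vortex solitons in periodic media were predicted in discrete [1] and continuous [2] models and then observed in optically induced lattices [3]. They continue to be computed in new geometries [4]. Existence proofs are scarcer. They cover circularly symmetric media [5], weakly coupled discrete lattices [6], and small solutions near a band edge under a nondegeneracy hypothesis [7]. For related equations, variational methods give solutions that are equivariant under a finite group [8], but do not locate their phase singularities.

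In a photonic crystal fiber (PCF) the periodicity is broken by the core. Ferrando *et al.* [9] found vortex solitons in this setting numerically and described their angular form by group theory. They reported that a guiding core removes the power threshold, and that the vortices withstand perturbations within their own symmetry class. Later work related the charge to the representation index [10]. Symmetry alone fixes the winding number only modulo six, and solutions with off-axis singularities do occur [11]. For linear problems with mirror symmetry, the nodal structure of the lowest state in each representation was analyzed in [12].

In this letter we prove existence in the whole admissible range of propagation constants, with exactly one phase singularity. No small parameter, nondegeneracy hypothesis or mirror symmetry is needed. To our knowledge the result is new even for a perfect lattice.

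For a field of fixed polarization and profile $\phi(x)e^{i\beta z}$, the non-paraxial model of [9] reduces to

$$-\Delta\phi+\lambda\phi=V\phi+Q|\phi|^2\phi,\qquad \lambda=\beta^2,\quad V=k_0^2n_0^2,\quad Q=k_0^2n_2^2. \tag{1}$$

We write $x=re^{i\theta}\in\mathbb C$. Let $R$ be multiplication by $\epsilon=e^{i\pi/3}$, let $\sigma x=\bar x$, and let $\Gamma=\Lambda(\mathbb Z+\epsilon\mathbb Z)$. We assume throughout:

- $V$ and $Q\ge0$ are real, bounded, measurable and $R$-invariant.
- Outside some disc they equal $\Gamma$-periodic, $R$-invariant functions $V_\infty$ and $Q_\infty\not\equiv0$.

Step profiles with $Q=0$ in the holes are included. The core may be solid, hollow or absent.

For $l=1,2$ define

$$H_l=\{u\in H^1(\mathbb R^2):u(Rx)=\epsilon^lu(x)\},\qquad H_l^\sigma=\{u\in H_l:u(\sigma x)=\overline{u(x)}\}.$$

The letter $X$ denotes either class. When $X=H_l^\sigma$, the coefficients are also assumed $\sigma$-invariant; this is the $\mathcal C_{6v}$ setting of [9]. We call $u\in H_l$ a *single vortex* if it has no zero in $\mathbb R^2\setminus\{0\}$ and has winding number $l$ about the origin. Put

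$$P(u)=\int|u|^2,\qquad N(u)=\int Q|u|^4,\qquad q_\lambda(u)=\int|\nabla u|^2+(\lambda-V)|u|^2,$$

and define $q_\lambda^\infty$ and $N_\infty$ in the same way with the periodic coefficients.

The cutoff $\lambda_l$ is the top of the spectrum of $\Delta+V$ in sector $l$. The band edge $\lambda_\infty$ is the top of the spectrum of $\Delta+V_\infty$. Six distant copies of a test function show that $\lambda_l\ge\lambda_\infty$. By Weyl's theorem, $\lambda_l$ is an eigenvalue (a guided mode) if $\lambda_l>\lambda_\infty$. For $\lambda>\lambda_l$ the form $q_\lambda$ is coercive on $X$, and

$$S(\lambda)=\inf_{u\in X}\frac{q_\lambda(u)}{N(u)^{1/2}}>0 .$$

**Theorem 1.** *Let $l=1$. For every $\lambda>\lambda_1$ the infimum $S(\lambda)$ is attained. After multiplication by a constant, every minimizer is an exponentially localized single-vortex solution of (1).*

*For $\lambda<\lambda_1$ there is no single-vortex solution in $H_1$. If $\lambda_1>\lambda_\infty$, there is none at $\lambda=\lambda_1$ either.*

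We use some standard facts. An $H^1$ solution of (1), or of a Schrödinger equation with bounded potential, lies in $W^{2,p}(\mathbb R^2)$ for all $2\le p<\infty$. Solutions of (1) decay exponentially when $\lambda>\lambda_\infty$ [13]. We also use the Hartman–Wintner theorem [14]: if $u\not\equiv0$ solves $-\Delta u+Wu=0$ with $W$ real and bounded, and $u(x_0)=0$, then

$$u(x_0+x)=p(x)+o(|x|^m),\qquad \nabla u(x_0+x)=\nabla p(x)+o(|x|^{m-1}), \tag{2}$$

where $p=ax^m+a'\bar x^m\not\equiv0$ and $m\ge1$.

We begin with the angular structure. It turns out that having a single singularity is equivalent to a spectral property.

**Proposition 2.** *Let $W$ be real, bounded and $R$-invariant, and put $b(v)=\int|\nabla v|^2+W|v|^2$. A solution $u\in H_l\setminus\{0\}$ of $-\Delta u+Wu=0$ is a single vortex if and only if $b\ge0$ on $H_l$. In that case $u=ax^l+o(|x|^l)$ with $a\ne0$.*

*Proof that $b\ge0$ implies a single vortex.* Put $\alpha=l\pi/3<\pi$ and $\delta=(\pi-\alpha)/2$. Suppose that $u(x_0)=0$ with $x_0\neq0$. We fill in this zero and rebuild the phase, obtaining $v\in H_l$ with $b(v)<0$.

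*Step 1: a length inequality.* Let $\eta\ge0$ be smooth, $R$-invariant, and supported in the six rotations of a small disc about $x_0$. Put $U=(u,\eta)$ and $\rho=|U|$. On $\Omega=\{\rho>0\}$, which excludes the origin, let $\nu=U/\rho\in S^2\subset\mathbb C\times\mathbb R$. The open set $Z=\{|u|<\eta\tan\delta\}$ is where $\nu$ lies within angle $\delta$ of the north pole. For a path $c$ in $\Omega$, define

$$\ell(c)=\int_c\mathbf 1_{\Omega\setminus Z}\,|\nabla\nu|\,ds,\qquad \Theta(c)=\int_c d\theta .$$

Both quantities descend to the image $\Omega'$ of $\Omega$ under $\zeta=x^6$. We claim that every closed polygon $c$ in $\Omega'$ satisfies

$$\ell(c)\ge l\,|\Theta(c)|. \tag{3}$$

A closed polygon decomposes into simple loops and doubled segments, and $\ell$ and $\Theta$ are additive. A simple planar loop has winding number $0$ or $\pm1$, so it suffices to treat winding number $\pm1$, for which $|\Theta|=\pi/3$.

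Such a loop contains a point where $\eta=0$. Lift the loop starting from that point. Along the lift, $\nu$ joins two points of the equator at distance $\alpha$. If $\nu$ avoids the polar cap, then $\ell\ge\alpha$. If it enters the cap, then $\ell\ge2(\pi/2-\delta)=\alpha$. This proves (3).

*Step 2: a new phase.* Choose a base point in each component of $\Omega'$. Let $\chi(\zeta)$ be the infimum of $\ell(c)-l\Theta(c)$ over polygonal paths in $\Omega'$ from the base point to $\zeta$. Closing these paths with a fixed return path and using (3) shows that $\chi$ is finite.

Appending short segments shows that the local phase $\psi=l\theta+\chi(x^6)$ is locally Lipschitz. It satisfies $|\nabla\psi|\le|\nabla\nu|$ almost everywhere, and $\nabla\psi=0$ on $Z$.

Set $v=\rho e^{i\psi}$ on $\Omega$ and $v=0$ elsewhere. The functions $(\rho-s)_+e^{i\psi}$ belong to $H_l$ and converge to $v$ in $L^2$ as $s\downarrow0$. Since $|\nabla U|^2=|\nabla\rho|^2+\rho^2|\nabla\nu|^2$, they are bounded in $H^1$. Hence $v\in H_l$, and, as $b(u)=0$,

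$$b(v)\le\int\big(|\nabla\eta|^2+W\eta^2\big)-\int_Z\rho^2|\nabla\nu|^2. \tag{4}$$

*Step 3: the gain exceeds the cost.* Take $\eta=t\eta_0$ with $\eta_0=1$ near $x_0$. On the part of $Z$ near $x_0$,

$$\rho^2|\nabla\nu|^2\ge \frac{t^2}{\rho^2}|\nabla u|^2\ge\cos^2\!\delta\,|\nabla u|^2 .$$

By (2), for small $t$ the set $Z$ contains a disc about $x_0$ of radius $c\,t^{1/m}$. The last integral in (4) is therefore at least $c't^2$, with $c'>0$ independent of $\eta_0$.

Points have zero capacity in the plane, so we may choose $\eta_0$ with $\int(|\nabla\eta_0|^2+|W|\eta_0^2)<c'$. Then $b(v)<0$ for small $t$, a contradiction.

*Step 4: the charge.* We now have $u=|u|e^{i\psi}$ off the origin, with some winding number $k\equiv l \pmod 6$. If $k\ne l$, then $|k|>l$. In that case $|u|e^{il\psi/k}$ belongs to $H_l$ and makes $b$ negative. So $k=l$.

At the origin, equivariance allows only one of the two monomials in (2), because $2l\not\equiv0\pmod 6$. The winding number identifies it as $ax^l$.

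*Proof of the converse.* Let $u=|u|e^{i\psi}$ be a single vortex. Its current $j=\operatorname{Im}(\bar u\nabla u)=|u|^2\nabla\psi$ is divergence free, so $j=\nabla^\perp\Psi$ for an $R$-invariant function $\Psi$.

The curl of $j$ is $2\operatorname{Im}(\partial_1\bar u\,\partial_2u)$, which is Hölder continuous, so $\Psi\in C^2$. Since $j\in L^1\cap L^\infty$, the Sobolev inequality lets us normalize $\Psi$ to tend to zero at infinity.

By Sard's theorem, almost every level set of $\Psi$ is a finite union of Jordan curves on which $j\neq0$. We call these *regular streamlines*. The phase increases strictly along each of them, so each encloses the origin and is parametrized by $\psi\in\mathbb R/2\pi l\mathbb Z$.

Each regular streamline is $R$-invariant, since otherwise it and its image would be strictly nested curves enclosing equal areas. The rotation acts on it as a shift of $\psi$ of order six.

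By density it suffices to consider smooth $v\in H_l$ with compact support away from the origin. Write $v=fu$, where $f$ is $R$-invariant. The equation for $u$ and the coarea formula give

$$b(fu)=\int|u|^2|\nabla f|^2+2j\cdot\operatorname{Im}(\bar f\nabla f)\ \ge\ \int dt\oint_{\Psi=t}\big(|\partial_\psi f|^2+2\operatorname{Im}(\bar f\partial_\psi f)\big)\,d\psi .$$

On each streamline, $f$ has Fourier frequencies $k\in(6/l)\mathbb Z$. Each contributes a nonnegative multiple of $k^2+2k\ge0$. Hence $b(v)\ge0$. ∎

The same proof works for $\mathcal C_n$ symmetry whenever $0<l<n/2$.

For a single-vortex solution $\phi$ of (1), the quotient $\phi/x^l$ is thus continuous, $R$-invariant and nowhere zero. Taking its logarithm gives

$$\phi=r^le^{il\theta}\,\phi^s\,e^{i\phi^p},\qquad \phi^s>0, \tag{5}$$

with $\phi^s$ and $\phi^p$ continuous and $R$-invariant. If $\phi\in H_l^\sigma$, choose its sign so that $a>0$ and take $\phi^p(0)=0$. Then $\phi^s$ is even and $\phi^p$ is odd under every mirror. This is the form proposed in [9], now with an amplitude that cannot vanish.

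We turn to existence. The difficulty is that a minimizing sequence may break into six beams that escape through the cladding. We first compute the cost of this escape and then show that it is never optimal for $l=1$. Fix $\lambda>\lambda_\infty$.

We use the following *splitting principle*. Consider a quotient $q/N^{1/2}$ with infimum $s>0$ on a closed real subspace of $H^1$ where $q$ is coercive. Let $u_n\rightharpoonup u\ne0$ be a minimizing sequence with $N(u_n)=1$. The Brezis–Lieb lemma [15] gives

$$s\ge q(u)+s\,(1-N(u))^{1/2},\qquad q(u)\ge sN(u)^{1/2},\qquad q(u)>0 .$$

Since $\sqrt a+\sqrt{1-a}>1$ for $0<a<1$, it follows that $N(u)=1$ and that the convergence is strong.

Let $S_{\rm per}$ be the infimum of $q^\infty_\lambda/N_\infty^{1/2}$ over $H^1$. If $X=H_l$, put $S_*=S_{\rm per}$. If $X=H_l^\sigma$, minimize the same quotient over functions even about the line $\theta=0$, and over functions even about the line $\theta=\pi/6$. Let $S_*$ be the smaller of the two infima.

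**Lemma 3.** *The level $S_*$ is attained by a function $w>0$ such that*

$$Lw=Q_\infty w^3,\qquad L=-\Delta+\lambda-V_\infty,\qquad q_\lambda^\infty(w)=N_\infty(w)=S_*^2 .$$

*Proof.* We may take minimizing sequences to be nonnegative. By Lions' vanishing lemma [16], their translates by suitable $\gamma_n\in\Gamma$ have a nonzero weak limit $w$. For $S_{\rm per}$, the splitting principle gives a minimizer $w_{\rm per}$, which is positive by the strong maximum principle.

In the mirror case, let $\sigma'$ be the relevant reflection. The test function $(w_{\rm per}^2+w_{\rm per}^2\circ\sigma')^{1/2}$ has $q_\lambda^\infty\le2q_\lambda^\infty(w_{\rm per})$ and $N_\infty>2N_\infty(w_{\rm per})$. Hence $S_*<\sqrt2\,S_{\rm per}$.

Suppose that the distance from $\gamma_n$ to the mirror line tends to infinity. Subtracting both $w$ and its mirror image from the normalized sequence gives

$$S_*\ge2q_\lambda^\infty(w)+S_*(1-a)^{1/2},\qquad a=2N_\infty(w)\le1 .$$

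This is impossible: $q_\lambda^\infty(w)>0$, and for $a>0$ we have $2q_\lambda^\infty(w)\ge\sqrt2S_{\rm per}\sqrt a>S_*\sqrt a$.

The distance is therefore bounded. Both mirror lines are lattice directions, so we may take $\gamma_n$ on the line and apply the splitting principle. Rescaling the minimizer gives the stated equation. ∎

**Lemma 4.** *Let $l\in\{1,2\}$ and $\lambda>\lambda_l$. If $S(\lambda)^2<6S_*^2$, then every minimizing sequence for $S(\lambda)$ with $N(u_n)=1$ has a subsequence converging in $H^1$.*

*Proof.* By the splitting principle we need only exclude $u_n\rightharpoonup0$. In that case $u_n\to0$ locally in $L^2$ and $L^4$.

Divide the wedge $0<\theta<\pi/6$ into $M$ equal sectors, and take their orbits under the symmetry group of $X$. For each $n$, some orbit $T$ satisfies $\int_T(|u_n|^2+|u_n|^4)\le C/M$.

For large $r_0$, choose an invariant cutoff $0\le\xi\le1$ with $|\nabla\xi|\le CM/r_0$. Let it vanish on $\{r<r_0\}$ and on the bisectors of the sectors of $T$, and equal one outside $T\cup\{r<2r_0\}$. Then

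$$q_\lambda^\infty(\xi u_n)\le S+o(1)+O(M/r_0+1/M),\qquad N_\infty(\xi u_n)\ge1-o(1)-O(1/M).$$

The function $\xi u_n$ is a sum of pieces in disjoint sectors, each occurring in six rotated copies. In the mirror case, the modulus of each piece is even about a mirror line. Applying the definition of $S_*$ to each piece gives

$$q_\lambda^\infty(\xi u_n)\ge\sqrt6\,S_*\,N_\infty(\xi u_n)^{1/2}.$$

Letting $n$, $r_0$ and $M$ tend to infinity in that order yields $S\ge\sqrt6S_*$, a contradiction. ∎

To compare the interactions of distant beams we need the decay rate of $w$, which depends on direction. We obtain it by subadditivity, as is done for Lyapunov exponents of Green functions [17].

**Lemma 5.** *There is an $R$-invariant norm $h$ on $\mathbb R^2$ such that $w\le Ce^{-h}$. Moreover, for each $\gamma\in\Gamma$,*

$$w(n\gamma+x)\ge e^{-nh(\gamma)-o(n)}\qquad(n\to\infty),$$

*uniformly for $x$ in bounded sets.*

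*Proof.* Let $B=\{r<\Lambda\}$ and $g=L^{-1}\mathbf 1_B$. This function is positive and $R$-invariant, and it decays exponentially [13]. It solves a Schrödinger equation with the bounded potential $\lambda-V_\infty-\mathbf 1_B/g$. By Harnack's inequality, its values at points a bounded distance apart are uniformly comparable.

Hence there is $c>0$ such that, for every $\gamma\in\Gamma$,

$$g(x+\gamma)\ge c\,g(\gamma)\,g(x) \tag{6}$$

for $x\in B$. Outside $B$ the left side is a supersolution for $L$ and the right side is a solution. Since $L$ is positive definite, the comparison principle extends (6) to all $x$.

The function $F(\gamma)=-\log(c\,g(\gamma))$ is therefore subadditive on $\Gamma$. Fekete's lemma gives

$$h(\gamma)=\lim_{n\to\infty}F(n\gamma)/n\le F(\gamma).$$

This limit is subadditive, homogeneous and $R$-invariant, hence even. By exponential decay it is at least a positive multiple of $|\gamma|$. It thus extends to a norm on $\mathbb R^2$, and we have $g\le Ce^{-h}$ and $g(n\gamma)=e^{-nh(\gamma)+o(n)}$. Comparison outside $B$ gives $w\ge c'g$, which proves the lower bound.

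For the upper bound, suppose that $w\le Ce^{-sh}$ with $s>0$ and $s\ne1/3$. The discs $B+\gamma$ cover the plane, so

$$w=L^{-1}(Q_\infty w^3)\le C\sum_{\gamma\in\Gamma}e^{-3sh(\gamma)-h(x-\gamma)}\le C'e^{-\min(3s,1)h(x)} .$$

Since $w$ decays exponentially, we can start from a small $s$ that is not a power of $1/3$. Finitely many iterations give $w\le Ce^{-h}$. ∎

**Lemma 6.** *If $l=1$, then $S(\lambda)^2<6S_*^2$ for every $\lambda>\lambda_1$.*

*Proof.* We test with a sum of distant translates, as in the method of Bahri and Li [18]. Take $0\ne\gamma\in\Gamma$, lying on the mirror line of $w$ in the mirror case. Put $y=n\gamma$ and

$$w_k(x)=w(R^{-k}x-y),\qquad u=\sum_{k=0}^5\epsilon^kw_k\in H_1 .$$

In the mirror case $u\in H_1^\sigma$ if the line is $\theta=0$, and $e^{i\pi/6}u\in H_1^\sigma$ if the line is $\theta=\pi/6$.

Let $A=S_*^2$ and $I_k=\int Q_\infty w_0^3w_k=\langle Lw_0,w_k\rangle$. Symmetry gives $I_k=I_{6-k}$, so

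$$q_\lambda^\infty(u)=6A+6J,\qquad J=\sum_{k=1}^5\cos(k\pi/3)\,I_k=I_1-I_2-I_3 .$$

Now expand $|u|^4$. Every monomial in which no index occurs three or four times is bounded by $C\sum_{j\ne k}w_j^2w_k^2$. Hence

$$N_\infty(u)\ge6A+24J-C\sum_{j\ne k}\int w_j^2w_k^2 .$$

The sides and diagonals of the hexagon $\{R^ky\}$ satisfy

$$h(y-Ry)=h(y),\qquad h(y-R^2y)\ge\tfrac32h(y),\qquad h(y-R^3y)=2h(y). \tag{7}$$

For the middle inequality, note that $y-R^2y$ and $y-R^{-2}y$ have equal norms and add up to $3y$.

Lemma 5, (7) and the triangle inequality give

$$I_1=O(e^{-h(y)}),\qquad I_2+I_3+\sum_{j\ne k}\int w_j^2w_k^2=O(e^{-3h(y)/2}).$$

Restricting $I_1$ to a fixed large disc about $y$ gives $I_1\ge e^{-h(y)-o(n)}$. The defect has compact support, so it changes $q_\lambda^\infty(u)$ and $N_\infty(u)$ by only $O(e^{-2h(y)})$, whatever its sign. Therefore

$$S(\lambda)^2\le\frac{q_\lambda(u)^2}{N(u)}\le6A-12I_1+O(e^{-3h(y)/2})<6A$$

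for large $n$. ∎

*Proof of Theorem 1.* Lemmas 4 and 6 give a minimizer $\phi$. Scale it so that $q_\lambda(\phi)=N(\phi)=S^2$. For $v\in X$, the Cauchy–Schwarz inequality gives

$$q_\lambda(v)\ge N(\phi)^{1/2}N(v)^{1/2}\ge\int Q|\phi|^2|v|^2 .$$

Thus the form $b$ with $W=\lambda-V-Q|\phi|^2$ is nonnegative on $X$ and vanishes at $\phi$. In the mirror case, $H_l=H_l^\sigma\oplus iH_l^\sigma$ and $b(v_1+iv_2)=b(v_1)+b(v_2)$. So $b\ge0$ on $H_l$ in both cases.

Different sectors are $b$-orthogonal, so $\phi$ solves (1). It is then bounded, and Proposition 2 shows that it is a single vortex.

Conversely, let $\phi$ be a single-vortex solution. Proposition 2 gives $q_\lambda(v)\ge\int Q|\phi|^2|v|^2\ge0$ on $H_l$, so $\lambda\ge\lambda_l$. If $\lambda_l$ is an eigenvalue, take $v$ to be its eigenfunction. Neither $v$ nor $\phi$ vanishes off the axis, so $\lambda>\lambda_l$. ∎

Only Lemma 6 used $l=1$. The nonexistence statements therefore also hold for $l=2$, and so does existence whenever $S(\lambda)^2<6S_*^2$. If $\lambda_2>\lambda_\infty$, this condition holds on an interval above $\lambda_2$, because $S(\lambda)\to0$ as $\lambda\downarrow\lambda_2$ while $S_*$ stays bounded away from zero.

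We next prescribe the power, which makes the role of the defect visible. Put

$$E(u)=q_0(u)-\tfrac12N(u),\qquad e(P)=\inf\{E(u):u\in X,\ P(u)=P\},\qquad d(\lambda)=\tfrac12S(\lambda)^2,$$

$$P_0=\inf_{u\in X}\frac{2q_{\lambda_l}(u)P(u)}{N(u)},\qquad P_c=\liminf_{\lambda\to\infty}\frac{d(\lambda)}{\lambda},\qquad P_*=\inf_{\lambda>\lambda_\infty}\frac{S_*(\lambda)^2}{2(\lambda-\lambda_\infty)} .$$

Here $P_0$ is an excitation threshold in the sense of Weinstein [19]. The strength of the defect is measured by

$$\tau=\sup_{u\in H_l\setminus\{0\}}\frac{\int(V-V_\infty)|u|^2}{q^\infty_{\lambda_\infty}(u)} .$$

**Theorem 7.**

*(a) The numbers $P_c$ and $P_*$ are positive. For $P<P_0$ the level $e(P)$ is not attained, and for $P>P_c$ it equals $-\infty$.*

*(b) Let $P_0<P<P_c$, and if $l=2$ assume also $P\le6P_*$. Then every minimizing sequence for $e(P)$ has a subsequence converging in $H^1$. Every minimizer is a single-vortex solution of (1) for some $\lambda>\lambda_l$.*

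*(c) If $\tau>1$, then $P_0=0$. If $\tau<1$, then $P_0>0$. Every single-vortex solution in $X$ has power at least $P_0/2$.*

*(d) Let $l=1$. Suppose that the core is solid, meaning that $V$ and $Q$ equal their maxima $V_0$ and $Q_0$ near the axis, and that $V_\infty\not\equiv V_0$. Then*

$$P_0<P_c=\frac{2K}{Q_0},\qquad K=\inf_{u\in X}\frac{\|\nabla u\|_2^2\|u\|_2^2}{\|u\|_4^4}.$$

*Proof.* We use the duality between action and energy levels, for which see [20]. For any $v$ with $N(v)>0$ and any real $t$,

$$t^2q_\lambda(v)-\tfrac12t^4N(v)\le \frac{q_\lambda(v)^2}{2N(v)}.$$

Consequently

$$e(P)\le d(\lambda)-\lambda P\qquad(\lambda>\lambda_l). \tag{8}$$

(a) Inequality (8) gives $e(P)=-\infty$ for $P>P_c$. The Gagliardo–Nirenberg inequality gives $P_c>0$.

Let $p_0>0$ be the periodic Bloch function at $\lambda_\infty$. It is $R$-invariant, and $q^\infty_{\lambda_\infty}(u)=\int p_0^2|\nabla(u/p_0)|^2$. Applying Gagliardo–Nirenberg to $u/p_0$ gives

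$$\|u\|_4^4\le C\,q^\infty_{\lambda_\infty}(u)\,P(u). \tag{9}$$

Since $(q_\lambda^\infty)^2\ge4(\lambda-\lambda_\infty)\,q^\infty_{\lambda_\infty}P$, it follows that $P_*>0$.

Always $e(P)\le-\lambda_lP$, and by the definition of $P_0$ the inequality is strict exactly when $P>P_0$. If $P(u)=P<P_0$, then

$$E(u)+\lambda_lP\ge(1-P/P_0)\,q_{\lambda_l}(u).$$

A minimizer would therefore have $q_{\lambda_l}(u)=0$. Proposition 2 would then give $N(u)>0$, and so $P_0=0$, a contradiction.

(b) Let $u_n$ be a minimizing sequence. We may assume that $E(u_n)\le-(\lambda_l+\kappa)P$ for some $\kappa>0$. Define $\mu_n$ by $q_{\mu_n}(u_n)=N(u_n)$. Then

$$E(u_n)+\mu_nP=\tfrac12N(u_n).$$

This implies $\mu_n\ge\lambda_l+\kappa$, and then $\frac12N(u_n)\ge d(\mu_n)$. Since $P<P_c$, the sequence $\mu_n$ is bounded. Pass to a subsequence with $\mu_n\to\lambda$.

The function $S$ is concave, hence continuous. Together with (8) this gives $e(P)=d(\lambda)-\lambda P$. Both $N(u_n)$ and $q_\lambda(u_n)$ therefore tend to $2d(\lambda)$, so $u_n$ is minimizing for $S(\lambda)$.

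For $l=1$, Lemmas 4 and 6 give compactness. For $l=2$, Lemma 4 applies because

$$S(\lambda)^2<2(\lambda-\lambda_l)P\le12(\lambda-\lambda_\infty)P_*\le6S_*(\lambda)^2 .$$

The limit minimizes $S(\lambda)$ and satisfies $q_\lambda=N$. By the proof of Theorem 1 it is a single-vortex solution.

(c) If $\tau>1$, then $\lambda_l>\lambda_\infty$, and the guided mode is a test function giving $P_0=0$. If $\tau<1$, then $q_{\lambda_\infty}\ge(1-\tau)q^\infty_{\lambda_\infty}$ on $H_l$. Hence $\lambda_l=\lambda_\infty$, and (9) gives $P_0>0$.

A single-vortex solution has $\lambda\ge\lambda_l$, so $q_{\lambda_l}(\phi)\le q_\lambda(\phi)=N(\phi)$. This gives $P_0\le2P(\phi)$.

(d) The bounds $V\le V_0$ and $Q\le Q_0$ give $d(\lambda)\ge2K(\lambda-V_0)/Q_0$ for $\lambda>V_0$.

Apply Theorem 1 to the homogeneous medium $V=0$, $Q=1$ at $\lambda=1$, where scaling shows that $S^2=4K$. It provides an exponentially decaying minimizer $\Phi$. The test function $\Phi(\sqrt{\lambda-V_0}\,x)$ is exponentially small outside the core. Hence

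$$d(\lambda)=\frac{2K}{Q_0}(\lambda-V_0)+o(1)\qquad(\lambda\to\infty),$$

which identifies $P_c$.

We have $\lambda_\infty<V_0$ because $V_\infty\not\equiv V_0$, and any eigenvalue of $\Delta+V$ is also below $V_0$. So $\lambda_1<V_0$. Finally, $q_\lambda^2\ge4(\lambda-\lambda_1)q_{\lambda_1}P$ gives $P_0\le d(\lambda)/(\lambda-\lambda_1)$, which is less than $P_c$ for large $\lambda$. ∎

In particular, a solid-core PCF that guides a linear $l=1$ mode has a charge-one vortex soliton at every power in $(0,P_c)$.

The streamlines in Proposition 2 also limit the size of the group phase $\phi^p$, which was computed numerically in [9].

**Corollary 8.** *Every single-vortex solution in $H_l^\sigma$, normalized as after (5), satisfies $|\phi^p|\le l\pi/6$.*

*Proof.* The function $\Psi$ is now $\mathcal C_{6v}$-invariant. By the area argument used before, so is each regular streamline. A reflection fixes exactly two points of such a curve, so the curve meets each of the twelve mirror rays exactly once.

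Its part in the wedge $0\le\theta\le\pi/6$ is thus a single arc. Along this arc $\psi=l\theta+\phi^p$ is monotone, and $\phi^p$ vanishes at both ends. Hence $0\le\psi\le l\pi/6$ on the arc.

The current cannot vanish on an open set, since by unique continuation $\phi$ would then be a constant multiple of a real function. Regular streamlines are therefore dense. The bound follows in the wedge by continuity, and everywhere by symmetry. ∎

We finally consider diagonal perturbations, by which we mean those that stay in $H_l$. The non-paraxial equation is elliptic in $z$ and its initial-value problem is ill posed. We therefore use the paraxial evolution, with $z$ rescaled:

$$i\partial_z\phi+\Delta\phi+V\phi+Q|\phi|^2\phi=0. \tag{10}$$

This equation is locally well posed in $H^1$ and conserves $E$ and $P$. Its solutions continue as long as their $H^1$ norm stays bounded [21]. By uniqueness it preserves $H_l$.

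**Corollary 9.** *Let $X=H_l$, let $P$ be as in Theorem 7(b), and let $\mathcal M$ be the set of minimizers for $e(P)$. For each $\delta>0$, all data in $H_l$ sufficiently close to $\mathcal M$ give global solutions of (10) that stay within $H^1$ distance $\delta$ of $\mathcal M$.*

*Proof.* We follow Cazenave and Lions [22]. The set $\mathcal M$ is compact by Theorem 7(b). If the claim fails, there are solutions $\phi_n$ whose data approach $\mathcal M$ and which first reach distance $\delta$ from it at some $z_n$. By the conservation laws, the functions $\phi_n(z_n)$, rescaled to power $P$, form a minimizing sequence. A subsequence converges to a point of $\mathcal M$, a contradiction. ∎

In summary, a hexagonal Kerr medium with any localized symmetric defect supports charge-one vortex solitons with a single singularity at every propagation constant above cutoff, and at none below it. The defect decides whether they have a power threshold, but not whether they exist.

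Several questions remain open. For charge two, neighboring beams repel, Lemma 6 is unavailable, and existence is proved only in the ranges stated above. We have not decided the borderline cases $\lambda=\lambda_l=\lambda_\infty$, $\tau=1$, $P=P_0$ and $P=P_c$. Non-diagonal perturbations and the full vector Maxwell equations are not treated.
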